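\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tR}{\tilde{\mathcal{R}}}
\newcommand{\tk}{\tilde{\kappa}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\Symb}{\operatorname{Symb}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Shintani lifts in finite slope families]
{$p$-adic families of Shintani lifts via measure-valued modular symbols}
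\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. Park showed that the Shintani lifts of the classical cusp forms in a
$p$-adic family of finite slope are interpolated by one formal
$q$-expansion. We give a short proof of this theorem. It rests on the fact
that every classical modular symbol lifts to a measure-valued one, which
comes down to inspecting two Taylor coefficients. The proof uses no control
theorem, no freeness over the Hecke algebra and no density of classical
points. Weight two and critical slope need no separate treatment.
\end{abstract}

\maketitle

\tableofcontents

\subsection{Introduction.}\

The Fourier coefficients of cusp forms of half-integral weight encode
central values of $L$-functions, so it is natural to ask how they vary
$p$-adically. Shimura \cite{Shm2} attached forms of integral weight to
these forms, and Shintani \cite{Shn} went in the other direction by
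integrating along geodesics. Stevens \cite{St} wrote Shintani's integrals
in terms of modular symbols and interpolated them over Hida families. Park
\cite{Pa} extended this to families of finite slope. Our purpose is to give
a simpler proof of Park's main theorem \cite[Theorem 3.28]{Pa}, which is
Theorem \ref{main} below.

The difficulty in that theorem is to find a family of Hecke eigensymbols
whose classical specialization at a given point is not zero. Park starts
from two theorems of Stevens, a control theorem and a base change theorem
\cite[Theorem 3.13]{Pa}. He uses them to identify the fibres of the Hecke
algebra, proves that the symbols of one sign are locally free of rank one
over it, and then appeals to an argument of \cite{St}. In weight $w+2$ and
slope $\le h$, the two quoted theorems assume $h<w+1$, and the second also
assumes $w>0$. We need none of these steps and neither restriction.

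In section 1 we prove that every classical modular symbol is the
specialization of a measure-valued one (Proposition \ref{lift}). No Hecke
operator or slope enters the proof. The kernel of specialization on measures
is the ideal $(u,v^{w+1})$ of a power series ring, and two unipotent
matrices suffice to show that the obstruction to lifting vanishes.

In section 2 we recall Shintani's theorem and compare the liftings of levels
$M$ and $Mp$.

In section 3 we turn the lifted symbol into an eigensymbol by Nakayama's
lemma (Proposition \ref{eigen}), and then state and prove the main theorem.
We define the $q$-expansion at one auxiliary level, divisible by the levels
of all the classical points. Its specializations are then classical Shintani
lifts by construction. This removes the last step of \cite{Pa}, in which a
$U_p$-relation is extended from classical points to the whole family.

Several ideas below come from earlier work. Pushing a distribution forward
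along a quadratic form is Stevens' construction, and both parts of Lemma
\ref{level} underlie the interpolation formulas of \cite{St} and \cite{Pa}.
Lifting symbols regardless of slope, by means of the action of
$\mat1101$, is due to Pollack and Stevens \cite{PS1} in a fixed weight. Their
method is used in families in \cite{DHH}, and the obstruction to
specialization is studied through coinvariants in \cite{PS2} and \cite{Be1}.
Proposition \ref{lift} is a variant which passes from the family to the
classical symbols in a single step. Bella\"iche \cite{Be1} builds
eigensymbols in the same tensor product as we do, after proving a freeness
theorem. The element we use in its place comes from the theory of the Noether
different \cite{AB}. For twisted and quaternionic versions of Stevens' lifting
see \cite{Mak}, \cite{CV} and \cite{LN}. Park also computes the effect of
Hecke operators on his lifting map \cite[Theorem 2.11]{Pa}. That result is
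independent of the main theorem and we do not discuss it.

\section{Cohomological approach to $p$-adic families}

Fix a prime $p\ge5$, an integer $N\ge1$ prime to $p$, a finite extension
$K\subset\bC_p$ of $\bQ_p$, and an isomorphism $\bC\cong\bC_p$. The letter
$M$ always denotes an integer $Np^j$ with $j\ge1$.

\subsection{Overconvergent and classical modular symbols}\

Put $Z=\bZ_p^\times\times(\bZ/N\bZ)^\times$ and $X=Z\times\bZ_p$. We write
$x=(x_p,x_N)$ for $x\in Z$, and inside a $p$-adic expression $x$ stands for
$x_p$. Let $\cD(Z)$ and $\cD_N$ be the spaces of $K$-valued locally analytic
distributions on $Z$ and on $X$. The scalar action $t(x,y)=(tx,t_py)$ makes
$\cD_N$ a module over the convolution algebra $\cD(Z)$.

Let $\Sigma(M)$ be the monoid of integral matrices $\gamma=\mat abcd$ with
$\det\gamma\ne0$, $M\mid c$ and $(a,M)=1$. It acts on $X$ by
$(x,y)\gamma=(ax+cy,bx+dy)$, where $(ax+cy)_N=ax_N$. It acts on functions
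and distributions by
\[
(\gamma F)(x,y)=F((x,y)\gamma),\qquad (\mu|\gamma)(F)=\mu(\gamma F),
\]
and these actions commute with the scalars.

Let $\Delta_0$ be the group of divisors of degree zero on $\bP^1(\bQ)$. For
a right module $V$, matrices act on $\operatorname{Hom}(\Delta_0,V)$ by
$(\varphi|\gamma)(D)=\varphi(\gamma D)|\gamma$, and $\Symb_\Gamma(V)$
denotes the invariants under a group $\Gamma$. If $V$ is a
$K[\Sigma(M)]$-module, then $\Symb_{\Gamma_0(M)}(V)$ carries the commuting
operators
\[
\iota=\mat100{-1},\qquad
T_n=\sum_{ad=n,\ (a,Np)=1,\ 0\le b<d}\mat ab0d .
\]
These formulas do not depend on $M$. We write $U_p$ for $T_p$, and
$\varphi^-=\frac12(\varphi-\varphi|\iota)$. Recall that $U_p$ lowers the
level:
\begin{equation}\label{lower}
\Symb_{\Gamma_0(Mp)}(V)\,|\,U_p\subset\Symb_{\Gamma_0(M)}(V).
\end{equation}
Indeed, if $\varphi$ has level $Mp$, then $\varphi|\mat100p$ is invariant
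under the subgroup of $\Gamma_0(M)$ defined by $p\mid b$, and the matrices
$\mat1j01$ with $0\le j<p$ represent the cosets of this subgroup.

\begin{defn}
A character $\kappa:Z\to K^\times$ has \emph{signature} $(w,\epsilon)$ if
$\kappa(t)=\epsilon(t)t_p^w$, where $w\ge0$ is an integer and $\epsilon$ has
finite order. In this case $m=m(\kappa)$ is the least positive integer such
that $\epsilon$ is defined modulo $Np^m$. Let $P_\kappa$ be the space of
functions $\epsilon(x)P(x,y)$ on $X$, with $P$ a homogeneous polynomial of
degree $w$ over $K$, and let $L_\kappa$ be its dual. The
\emph{specialization map}
\[
\phi_\kappa:\cD_N\to L_\kappa
\]
is restriction to $P_\kappa$. It is $\Sigma(Np^m)$-equivariant, so the
induced map on symbols commutes with the $T_n$.
\end{defn}

The module $L_\kappa$ is the one denoted $L_{w,\epsilon}(K)$ in \cite{Pa}.
Let $M=Np^m$. A cusp form $f\in S_{w+2}(\Gamma_0(M),\epsilon)$ defines an
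element $\psi_f$ of the finite-dimensional space
$\Symb_{\Gamma_0(M)}(L_\kappa)\otimes_K\bC$ by
\[
\psi_f(\{\omega'\}-\{\omega\})(\epsilon P)
=\int_\omega^{\omega'}f(\tau)P(1,-\tau)\,d\tau .
\]
A \emph{boundary symbol} is one that extends to an invariant homomorphism on
all divisors. We use the theorems of Eichler--Shimura and Manin--Drinfeld in
the following form (see \cite[Chapter 8]{Shm1} and \cite{Be2}).

\begin{thm}\label{ES}
The map $f\mapsto\psi_f^-$ is injective and commutes with all $T_n$. In
$\Symb_{\Gamma_0(M)}(L_\kappa)^-\otimes_K\bC$ the boundary symbols form a
Hecke-stable complement to its image, and the system of eigenvalues of a
cusp form never occurs in this complement.
\end{thm}

Suppose that $f$ is a normalized eigenform of all the $T_n$, with
coefficients in $K$. Its eigenvalues determine its $q$-expansion, so the
corresponding eigenspace in $\Symb_{\Gamma_0(M)}(L_\kappa)^-$ is a line. We
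fix any period $\Omega_f^-\in\bC^\times$ such that $\psi_f^-/\Omega_f^-$
spans this line over $K$.

\subsection{Lifting classical modular symbols}\

We need one general fact. Let $\Gamma=\Gamma_1(M)$, which acts freely on the
upper half plane, and let $0\to J\to V\to L\to0$ be an exact sequence of
$K[\Gamma]$-modules. Then there is a functorial exact sequence
\begin{equation}\label{les}
\Symb_\Gamma(V)\longrightarrow\Symb_\Gamma(L)
\stackrel{\partial}{\longrightarrow}J_\Gamma,
\end{equation}
where $J_\Gamma$ denotes the coinvariants. This is the long exact sequence of
compactly supported cohomology, since $H^1_c=\Symb_\Gamma$
\cite[Proposition 4.2]{AS} and $H^2_c=H_0$ by Poincar\'e duality.

\begin{prop}\label{lift}
Let $\kappa$ have signature $(w,\epsilon)$ and let $M=Np^{m(\kappa)}$. Then
\[
\phi_\kappa:\Symb_{\Gamma_0(M)}(\cD_N)\to\Symb_{\Gamma_0(M)}(L_\kappa)
\]
is surjective.
\end{prop}

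\begin{proof}
By averaging, it is enough to prove this for $\Gamma=\Gamma_1(M)$. This
group preserves the subset $Y=(1+p^m\bZ_p)\times\bZ_p$ of $X$ defined by
$x\equiv1\pmod M$, on which $\epsilon(x)=1$. Let $V\subset\cD_N$ be the
space of bounded measures on $Y$. The coordinates $s=p^{-m}\log x$ and
$z=y/x$ identify $Y$ with $\bZ_p^2$. By Mahler's theorem, the transform
\[
\mu\longmapsto\int_Y x^w(1+u)^s(1+v)^z\,d\mu
\]
identifies $V$ with $\cO_K[[u,v]][1/p]$. This identification has three
properties.
\begin{itemize}
\item Multiplication by $\Lambda=\cO_K[[u]][1/p]$ is convolution with
measures on the scalars $1+p^m\bZ_p$, so it commutes with $\Gamma$.
\item The matrix $\mat1101$ fixes $x$ and sends $z$ to $z+1$, so it acts as
multiplication by $1+v$.
\item The functions $x^w\binom zj$ with $0\le j\le w$ form a basis of the
homogeneous polynomials of degree $w$. So $\phi_\kappa:V\to L_\kappa$ is
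surjective, with kernel the ideal $J=(u,v^{w+1})$.
\end{itemize}
In particular $J_\Gamma$ is a quotient of $J/vJ$, and hence is a finitely
generated $\Lambda$-module.

We claim that $J_\Gamma=uJ_\Gamma$. Let $\ell$ be a $\Gamma$-invariant
$K$-linear form on $J$ which kills $uJ$. We must show that $\ell=0$. As
$\ell$ kills $(u,v)J=(u^2,uv,v^{w+2})$, it is a linear combination of the
coefficients of $u$ and of $v^{w+1}$. Hence there are $c_1,c_2\in K$ with
\[
\ell(\mu)=\mu(F)\quad(\mu\in J),\qquad F=c_1x^w\log x+c_2\,y^{w+1}/x .
\]
By invariance, $J$ kills $G=\mat10M1F-F$. So $\mu\mapsto\mu(G)$ factors
through $V/J=L_\kappa$, and testing on Dirac measures shows that $G$ is a
homogeneous polynomial of degree $w$. But
\[
G(1,y)=c_1(1+My)^w\log(1+My)-c_2\,\frac{My^{w+2}}{1+My}.
\]
The coefficient of $y^{w+1}$ is $c_1M^{w+1}/(w+1)$, because the $(w+1)$st
derivative of $x^w\log x$ is $w!/x$. Thus $c_1=0$. The coefficient of
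$y^{w+2}$ then gives $c_2=0$, which proves the claim.

By Nakayama's lemma, some element of $1+u\Lambda$ kills $J_\Gamma$. This
element acts as the identity on $V/J$. Since the map $\partial$ of
\eqref{les} is $\Lambda$-linear, it is zero.
\end{proof}

\section{The classical Shintani lifting}

In this section $\lambda$ is a character of signature $(k,\chi)$, and $\chi$
is defined modulo $M$. Then $\lambda^2$ has signature $(2k,\chi^2)$, and
$m(\lambda^2)=m(\lambda)$ because $p$ is odd.

\subsection{Shintani's theorem in cohomological form}\

Let $\cF_M$ be the set of integral forms $Q=ax^2+bxy+cy^2$ with
\[
\delta_Q=b^2-4ac>0,\qquad (a,M)=1,\qquad M\mid b,\qquad M\mid c,
\]
and with $2M\mid b$ if $M$ is even. Put $n_M(Q)=\delta_Q/M$ if $M$ is odd,
and $n_M(Q)=\delta_Q/4M$ if $M$ is even. The group $\Gamma_0(M)$ acts on
$\cF_M$, with finitely many orbits of each discriminant.

The roots of $Q(1,-\tau)$ are $\omega_Q=(b+\sqrt{\delta_Q})/2c$ and
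$\omega_Q'=(b-\sqrt{\delta_Q})/2c$. When $c=0$ this pair is read as
$(\infty,a/b)$ if $b>0$ and as $(a/b,\infty)$ if $b<0$. Put
\[
D_Q=\begin{cases}
\{\omega_Q'\}-\{\omega_Q\}&\text{if $\delta_Q$ is a square,}\\
\{\gamma_Q\omega\}-\{\omega\}&\text{otherwise.}
\end{cases}
\]
Here $\omega$ is any cusp, and $\gamma_Q$ is the generator, modulo $\pm1$,
of the stabilizer of $Q$ in $\Gamma_0(M)$ whose repelling fixed point is
$\omega_Q$.

We regard $Q$ as the map $X\to Z$ given by
$(x,y)\mapsto(Q(x_p,y),ax_N^2)$. Since $Q\equiv ax^2\pmod M$, we have
$\lambda\circ Q=\chi(a)\chi^2(x)Q(x,y)^k\in P_{\lambda^2}$.

\begin{defn}
For $\varphi\in\Symb_{\Gamma_0(M)}(L_{\lambda^2})$ put
\[
\Theta_\lambda^M(\varphi)=\sum_{Q\in\cF_M/\Gamma_0(M)}
\varphi(D_Q)(\lambda\circ Q)\,q^{n_M(Q)}\in K[[q]].
\]
\end{defn}

By the invariance of $\varphi$, each term is independent of $\omega$ and of
the representative $Q$. Extending scalars to $\bC$, we put
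$\theta_{k,\chi}(f)=\Theta_\lambda^M(\psi_f)$. The term of $Q$ in this series
has coefficient $\chi(a)\int f(\tau)Q(1,-\tau)^kd\tau$, along a path with
boundary $D_Q$, so this is Shintani's series. On $q$-expansions put
$(\sum b_nq^n)|T_p=\sum b_{pn}q^n$.

\begin{thm}\label{shintani}
\textup{(a) (Shintani \cite[Theorem 2]{Shn})} For
$f\in S_{2k+2}(\Gamma_0(M),\chi^2)$ we have
\[
\theta_{k,\chi}(f)\in S_{k+\frac32}\Big(\Gamma_0(4M),
\chi\cdot\big(\tfrac{(-1)^{k+1}M}{\cdot}\big)\Big),\qquad
\theta_{k,\chi}(f|U_p)=\theta_{k,\chi}(f)|T_p^2 .
\]
\textup{(b) (Shimura \cite[Proposition 1.5]{Shm2})} The operator $T_p$ maps
$S_{k+\frac32}(\Gamma_0(4M),\eta)$ into
$S_{k+\frac32}(\Gamma_0(4M),\eta\cdot(\frac p\cdot))$, for every character
$\eta$ modulo $4M$.
\end{thm}

\subsection{Sign and change of level}\

\begin{lem}\label{level}
For $\varphi\in\Symb_{\Gamma_0(M)}(L_{\lambda^2})$ we have
\[
\textup{(a)}\ \ \Theta_\lambda^M(\varphi)=\Theta_\lambda^M(\varphi^-),
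\qquad\qquad
\textup{(b)}\ \ \Theta_\lambda^{Mp}(\varphi)=\Theta_\lambda^M(\varphi)|T_p .
\]
\end{lem}

\begin{proof}
(a) The map $Q\mapsto\iota Q$ changes the sign of $b$ and permutes the
orbits. We have $(\omega_{\iota Q},\omega'_{\iota Q})=(-\omega_Q',-\omega_Q)$,
so we may take $D_{\iota Q}=-\iota D_Q$. Therefore
$\Theta_\lambda^M(\varphi|\iota)=-\Theta_\lambda^M(\varphi)$.

(b) The set $\cF'=\{Q\in\cF_M:p\mid n_M(Q)\}$ contains $\cF_{Mp}$, on which
$n_M=p\,n_{Mp}$. Let $Q\in\cF'$. Since $Mp$ divides $b^2$ and $\delta_Q$,
and $p\nmid4a$, we have $Mp\mid c$. So $Q$ lies in $\cF_{Mp}$ exactly when
$Mp\mid b$. For $\gamma=\mat r*t*\in\Gamma_0(M)$, the middle coefficient of
$\gamma Q$ is congruent to
\[
b+2art\pmod{Mp}.
\]
This vanishes for a suitable $\gamma=\mat10t1$, so every orbit in $\cF'$
meets $\cF_{Mp}$. If $Q\in\cF_{Mp}$, it vanishes exactly when
$\gamma\in\Gamma_0(Mp)$. Hence
$\cF_{Mp}/\Gamma_0(Mp)\to\cF'/\Gamma_0(M)$ is a bijection, and each
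$Q\in\cF_{Mp}$ has the same stabilizer, and so the same $D_Q$, at both
levels. The two series thus agree term by term.
\end{proof}

\section{$p$-adic family of half-integral weight modular forms}

We first recall the setting of Park's theorem, then construct the
eigensymbol, and finally prove the theorem.

\subsection{The slope $\le h$ Hecke algebra}\

The Amice transform identifies $\cD(Z)$ with the ring of rigid analytic
functions on weight space, the space of characters of $Z$. Let $B$ be a
$K$-affinoid subdomain of weight space, with algebra $A$, and put
$\cD_B=\cD_N\otimes_{\cD(Z)}A$. This tensor product may be completed or not,
since the maps we define on it are continuous. As in \cite{Pa}, where $B$ is
called $B_{h,N}$, we take $B$ such that there is a slope $\le h$
decomposition
\[
\Symb_{\Gamma_0(Np)}(\cD_B)=H\oplus H'.
\]
We use only the following part of the definition. Both summands are
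$A[U_p]$-modules, $H$ is finitely generated over $A$, and there is a
polynomial $E$ over $A$ such that
\begin{equation}\label{slope}
E(0)\in A^\times,\qquad E(U_p)H=0,\qquad E(U_p)\text{ is bijective on }H'.
\end{equation}
(Definitions 3.5 and 3.6 of \cite{Pa} provide such a polynomial killing any
one element of $H$. Take the product over a finite set of generators.)

The module $H=\ker E(U_p)$ is stable under the $T_n$. Let
$\cR=\cR_{h,N}\subset\operatorname{End}_A(H)$ be the $A$-algebra generated by
their images $\alpha_n$. It is finite over $A$, and $\alpha_p\in\cR^\times$
by \eqref{slope}. A $K$-point $\kappa:\cR\to K$ restricts to a character of
$Z$, its \emph{weight}, which we also denote by $\kappa$. If the weight has a
signature, then $\phi_\kappa$ extends to $\cD_B$ by
$\phi_\kappa(\mu\otimes a)=\kappa(a)\phi_\kappa(\mu)$.

\begin{defn}
A $K$-point $\kappa$ of $\cR$ is \emph{classical} if its weight has a
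signature $(w,\epsilon)$ and $\ff(\kappa)=\sum\kappa(\alpha_n)q^n$ is a Hecke
eigenform in $S_{w+2}(\Gamma_0(Np^m),\epsilon)$, where $m=m(\kappa)$. We then
put $\varphi_\kappa=\psi^-_{\ff(\kappa)}/\Omega^-_{\ff(\kappa)}$.
\end{defn}

Points which are not cuspidal are dealt with in Remark \ref{eis}.

\subsection{A Hecke eigensymbol}\

For $\Phi=\sum\Psi_i\otimes r_i\in H\otimes_A\cR$ and a $K$-point $\kappa$
whose weight has a signature, put
\[
\Phi_\kappa=\sum\kappa(r_i)\,\phi_\kappa(\Psi_i)
\in\Symb_{\Gamma_0(Np^m)}(L_\kappa).
\]

\begin{prop}\label{eigen}
Let $\kappa_0$ be a classical point which is unramified over $B$. There are
$\Phi\in H\otimes_A\cR$ and scalars $\Omega_\kappa\in K$ such that
$\Omega_{\kappa_0}=1$ and $\Phi_\kappa^-=\Omega_\kappa\varphi_\kappa$ for
every classical point $\kappa$.
\end{prop}

\begin{proof}
Write $\phi$, $\varphi$ and $m$ for $\phi_{\kappa_0}$, $\varphi_{\kappa_0}$
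and $m(\kappa_0)$. We first lift $\varphi$ to $H$. Take a lift of level
$Np^m$ by Proposition \ref{lift}, map its values to $\cD_B$, and apply
$(U_p/\kappa_0(\alpha_p))^{m-1}$. By \eqref{lower}, the result is a lift of
$\varphi$ of level $Np$. Write it as $\Psi+\Psi'$ with $\Psi\in H$ and
$\Psi'\in H'$. The specialization of $E(U_p)$ at $\kappa_0$ kills
$\phi(\Psi)$, and it kills $\varphi$ because $E(\alpha_p)=0$. So it kills
$\phi(\Psi')$. On the finite-dimensional space $\phi(H')$ it is surjective,
by \eqref{slope}, and hence injective. Therefore $\phi(\Psi')=0$ and
$\phi(\Psi)=\varphi$. As $\varphi$ is an eigensymbol, it follows that
\begin{equation}\label{rPsi}
\phi(r\Psi)=\kappa_0(r)\varphi\qquad(r\in\cR).
\end{equation}

In the noetherian ring $\cR\otimes_A\cR$, let $I$ be the kernel of
multiplication, and let $\mathfrak m\supset I$ be the kernel of
$\kappa_0\otimes\kappa_0$. That $\kappa_0$ is unramified means that
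$I/\mathfrak mI=\Omega^1_{\cR/A}\otimes_{\cR,\kappa_0}K$ is zero. By
Nakayama's lemma there is $e\in1+\mathfrak m$ with $eI=0$. Put
\[
\Phi=e\cdot(\Psi\otimes1).
\]
Since $\alpha_n\otimes1-1\otimes\alpha_n$ lies in $I$, it kills $\Phi$. Thus
\begin{equation}\label{Tn}
\Phi_\kappa|T_n=\kappa(\alpha_n)\Phi_\kappa\qquad(n\ge1)
\end{equation}
whenever $\Phi_\kappa$ is defined. If $\kappa$ is classical, then
$\Phi_\kappa^-$ is a multiple of $\varphi_\kappa$ by Theorem \ref{ES}.
Finally \eqref{rPsi} gives
$\Phi_{\kappa_0}=(\kappa_0\otimes\kappa_0)(e)\,\varphi=\varphi$.
\end{proof}

\subsection{The family of Shintani lifts}\

Let $\sigma:\cD(Z)\to\cD(Z)$ be induced by $t\mapsto t^2$. The metaplectic
Hecke algebra of \cite{Pa} is
\[
\tR=\tR_{h,N}=\cR\,\hat\otimes_{\cD(Z),\sigma}\,\cD(Z),
\]
in which $\rho\otimes1=1\otimes\sigma(\rho)$ for $\rho\in\cD(Z)$. A
$K$-point $\tk$ of $\tR$ consists of a $K$-point $\kappa$ of $\cR$ and a
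character $\lambda$ of $Z$ whose square is the weight of $\kappa$. It is
given by $\tk(r\otimes\rho)=\kappa(r)\rho(\lambda)$. We call $\tk$
\emph{classical of signature $(k,\chi)$} if $\kappa$ is classical and
$\lambda$ has signature $(k,\chi)$. In that case, with $m=m(\lambda)$, the
algebraic Shintani lift of $\ff(\kappa)$ is
\[
\theta^*_{k,\chi}(\ff(\kappa))
=\theta_{k,\chi}(\ff(\kappa))/\Omega^-_{\ff(\kappa)}
=\Theta_\lambda^{Np^m}(\varphi_\kappa).
\]

\begin{thm}[Park]\label{main}
Let $\kappa_0$ be a classical $K$-point of $\cR$ which is unramified over
$B$. There are a series $\Theta=\sum_{n\ge1}\beta_nq^n\in\tR[[q]]$ and
periods $\Omega_\kappa\in K$, one for each classical $K$-point $\kappa$, such
that
\begin{enumerate}
\item $\Omega_{\kappa_0}\ne0$.
\end{enumerate}
Moreover, let $\tk$ be any classical $K$-point of $\tR$, of signature
$(k,\chi)$ and lying over $\kappa$, and let $m\ge1$ be least such that $\chi$
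is defined modulo $Np^m$. Then $\Theta(\tk)=\sum\tk(\beta_n)q^n$ satisfies
\begin{enumerate}
\setcounter{enumi}{1}
\item $\Theta(\tk)\in S_{k+\frac32}(\Gamma_0(4Np^m),\chi^*;K)$, where
$\chi^*(d)=\chi(d)\big(\frac{(-1)^{k+1}Np}{d}\big)$;
\item $\Theta(\tk)=\Omega_\kappa\cdot\kappa(\alpha_p)^{1-m}\cdot
\theta^*_{k,\chi}(\ff(\kappa))\,|\,T_p^{m-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $p^\nu$ be the number of roots of unity of $p$-power order in $K$. Every
character $Z\to K^\times$ of finite order is trivial on $1+p^{\nu+1}\bZ_p$,
so $m\le\nu+1$ at all classical points. Put $M=Np^{2\nu+1}$.

For $Q\in\cF_M$, the map $Q:X\to Z$ satisfies $Q(tx,t_py)=t^2Q(x,y)$. So
the push-forward $Q_*:\cD_N\to\cD(Z)$ satisfies
$Q_*(\rho\mu)=\sigma(\rho)Q_*(\mu)$, and it induces an $\cR$-linear map
\[
J_Q:\cD_B\otimes_A\cR\to\tR,\qquad
J_Q(\mu\otimes r)=r\otimes Q_*\mu\quad(\mu\in\cD_N,\ r\in\cR).
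\]
Take $\Phi$ and $\Omega_\kappa$ from Proposition \ref{eigen}, so that (1)
holds. Choose representatives $Q$ and divisors $D_Q$, and define
\begin{equation}\label{Theta}
\Theta=\alpha_p^{-\nu}\sum_{Q\in\cF_M/\Gamma_0(M)}
J_Q(\Phi(D_Q))\,q^{n_M(Q)}.
\end{equation}

Let $\tk=(\kappa,\lambda)$ be classical, and write $\alpha=\kappa(\alpha_p)$
and $\theta^*=\theta^*_{k,\chi}(\ff(\kappa))$. By the definition of
push-forward, $\tk(J_Q(\mu\otimes r))=\kappa(r)\mu(\lambda\circ Q)$. Together
with Lemma \ref{level}, this gives
\begin{equation}\label{spec}
\Theta(\tk)=\alpha^{-\nu}\,\Theta_\lambda^M(\Phi_\kappa)
=\alpha^{-\nu}\,\Theta_\lambda^{Np^m}(\Phi_\kappa^-)\,|\,T_p^{2\nu+1-m}.
\end{equation}
Here $\Theta_\lambda^{Np^m}(\Phi_\kappa^-)=\Omega_\kappa\theta^*$, and
$\theta^*|T_p^2=\alpha\theta^*$ by Theorem \ref{shintani}(a). Since
$2\nu+1-m=2(\nu+1-m)+(m-1)$, we obtain (3).

By (3) and Theorem \ref{shintani}, the series $\Theta(\tk)\in K[[q]]$ is a
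cusp form of weight $k+\frac32$ and level $4Np^m$, with character
$\chi\cdot\big(\frac{(-1)^{k+1}Np^m}{\cdot}\big)\big(\frac p\cdot\big)^{m-1}
=\chi^*$. This is (2).
\end{proof}

\begin{rmk}\label{eis}
Classical points are not explicitly required to be cuspidal in \cite{Pa},
although $\theta^*_{k,\chi}$ is defined only for cusp forms. We can arrange
that $\Theta(\tk)=0$ whenever $\lambda$ has a signature $(k,\chi)$ and
$\kappa$ is not classical in our sense. Then (2) holds at these points too,
and so does (3) with $\Omega_\kappa=0$.

Indeed, at such a point \eqref{Tn} and Theorem \ref{ES} show that
$\Phi_\kappa^-$ extends to an invariant homomorphism $\xi$ on all divisors.
Consider the terms of $\Theta_\lambda^{Np^m}(\Phi_\kappa^-)$. Those of
non-square discriminant vanish, since $\gamma_Q$ fixes $\lambda\circ Q$. For
a cusp $\omega$, the linear form $\xi(\{\omega\})$ on polynomials is
invariant under a nontrivial unipotent matrix fixing $\omega$. It is
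therefore a multiple of evaluation at $(1,-\omega)$, or at $(0,1)$ if
$\omega=\infty$, and it kills $Q^k$ when $k>0$ and $\omega$ is a root of $Q$.
So \eqref{spec}, which remains valid, gives $\Theta(\tk)=0$ if $k>0$. Only
finitely many of the points $\kappa$ in question have $k=0$, and we multiply
$\Phi$ by an element of $\cR$ which vanishes at them and equals $1$ at
$\kappa_0$.
\end{rmk}

The interpolation is recorded in the commutative diagram below, whose top
arrow is the sum in \eqref{Theta}.
\[
\xymatrix@C=5em{
H\otimes_A\cR\ar[rr]\ar[d]_{\Phi\mapsto\Phi_\kappa^-}&&
\tR[[q]]\ar[d]^{\tk}\\
\Symb_{\Gamma_0(Np^m)}(L_\kappa)^-\ar[r]^-{\Theta_\lambda^{Np^m}}&
K[[q]]\ar[r]^{T_p^{2\nu+1-m}}&K[[q]]}
\]

\end{document}
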